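# Excess Entropy and the Strong Converse for Interactive Compression of Ergodic Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two terminals observe the components of a stationary ergodic source and communicate, in any number of rounds, to meet distortion constraints or to compute a function. For memoryless sources this problem has a strong converse. The paper shows that ergodicity alone does not give one, and it determines, up to a factor $\log\log n$, how much memory can be tolerated. Memory is measured by the excess entropy $E(n)$, the mutual information between $n$ consecutive letters and their past. The strong converse holds for every finite-alphabet ergodic source with $E(n)=o(\log n)$, and hence for every ergodic hidden Markov source. It fails for a finite-alphabet ergodic source with $E(n)=O(\log n\log\log n)$. In the counterexample, the success probability stays above a positive constant at all large blocklengths, at a rate that can be made an arbitrarily small fraction of the rate needed for vanishing error. The positive result uses a typical change of measure against a Markov approximation of the source. The negative result uses a tree of encrypted keys and a communication lower bound that does not deteriorate with the depth of the tree.

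## I. Introduction

A source coding problem has a *strong converse* if, below the optimal rate, the probability of success tends to zero. In the classical problems this requires only ergodicity. For lossless coding, with or without side information, it follows from the Shannon–McMillan theorem. For lossy coding of one ergodic source it was proved by Kieffer [1].

Interactive source coding was introduced by Kaspi [2] and extended to function computation by Ma and Ishwar [3]. It contains the Wyner–Ziv problem [4] as its one-message case. With unlimited rounds, its optimal sum rate is the amortized communication complexity of Braverman and Rao [5].

For memoryless sources, strong converses for these problems are now well developed. Oohama [6] treated Wyner–Ziv coding, and Braverman and Weinstein [7] proved a direct product theorem in terms of information complexity. Tyagi and Watanabe [8] treated interactive function computation, building on the change of measure of Gu and Effros [9]. Hamad, Wigger, and Sarkiss [10], whose work is the starting point here, restricted the changed measure to typical sequences and showed that the required Markov chains hold asymptotically. This gave a strong converse for interactive lossy compression with a fixed number of rounds. Later work determined tight exponents [11] and the exact communication threshold for parallel repetition [12].

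All these results assume independent letters. Tyagi et al. [13] allow general sources, but their formula concerns the simulation of a prescribed protocol. It does not decide whether the optimum over protocols depends on the error probability. To our knowledge, it was not known whether interactive compression of ergodic sources has a strong converse.

The answer depends on the *excess entropy* [14]. For a source $S_t=(X_t,Y_t)$ of entropy rate $h$, this is the nondecreasing function
$$E(n):=H(S^n)-nh=I(S^n;S_{-\infty}^0).$$
The contributions are as follows.

- If $\liminf_n E(n)/\log n=0$, the strong converse holds, with no restriction on the number of rounds (Theorem 1). For irreducible Markov sources it is exponentially strong.
- There are ergodic sources with $E(n)=O(\log n\log\log n)$ for which the strong converse fails by an arbitrarily large factor in rate (Theorem 2). The failure occurs already for function computation under Hamming distortion.

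The first proof follows the approach of [8], [10]. Its step from approximate Markov chains to a true protocol is familiar from direct product theorems [15]. The counterexample is related in spirit to hidden pointer chasing [16], in which each pointer is the solution of a search problem. Here infinitely many levels of search problems must share the same finite-entropy data, so the lower bound has to charge each communicated bit only a bounded number of times. Three standard ideas enter its construction and analysis: the inner-product extractor [17], running a protocol on inputs that are atypical for the source [18], and Toeplitz placement of symbols [19].

*Outline of the Paper:* Section II contains two lemmas. Section III proves the strong converse, and Section IV gives the counterexample. Section V lists what remains open.

*Notation:* Alphabets are finite and logarithms are binary. We write $[N]=\{1,\dots,N\}$, $A^n=(A_1,\dots,A_n)$, and $A_i^j=(A_i,\dots,A_j)$. Total variation distance is denoted $\|P-Q\|$, and Pinsker's inequality is used in the form $\|P-Q\|\le\sqrt{D(P\|Q)}$. If two laws $P,Q$ of a pair $(A,B)$ are at distance at most $t$, then
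$$|H_P(A|B)-H_Q(A|B)|\le t\log|\mathcal A|+1. \tag{1}$$
This follows by writing both laws as mixtures with a common component of weight $1-t$.

## II. Auxiliary Lemmas

The first lemma bounds the total violation of the Markov chains of a protocol, independently of the number of rounds. It is a form of the telescoping argument in [8], [10].

**Lemma 1.** Let $(V,A^m,B^m)$ have any law. Let $F=(F_1,\dots,F_L)$, where $F_j$ is a function of $(A^m,V,F^{j-1})$ for odd $j$ and of $(B^m,V,F^{j-1})$ for even $j$. Let $I$ be uniform on $[m]$ and independent of these variables. Set $F_0:=(I,V,A^{I-1},B_{I+1}^m)$ and
$$\Gamma_A:=H(A_I|B_I)-\tfrac1mH(A^m|B^mV),\qquad \Gamma_B:=H(B_I|A_I)-\tfrac1mH(B^m|A^mV).$$
Then
$$I(F_0;B_I|A_I)+\sum_{j\text{ odd}}I(F_j;B_I|A_IF_0^{j-1})+\sum_{j\ge2\text{ even}}I(F_j;A_I|B_IF_0^{j-1})\le\Gamma_B \tag{2}$$
and
$$I(F_0^L;A_I|B_I)+I(F_0^L;B_I|A_I)\le\tfrac1mH(F)+\Gamma_A+\Gamma_B. \tag{3}$$

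*Proof.* For $0\le j\le L$, define
$$G_j:=H(B_I|A_IF_0^j)-\tfrac1mH(B^m|A^mVF^j)=H(A_I|B_IF_0^j)-\tfrac1mH(A^m|B^mVF^j).$$
The two expressions agree by the Csiszár–Körner identity [10, Lemma 2]. Moreover, $G_j\ge0$ by the chain rule and because conditioning reduces entropy.

The first term of (2) equals $\Gamma_B-G_0$. The term containing $F_j$ equals $G_{j-1}-G_j$, by the first expression when $j$ is odd and by the second when $j$ is even. The sum is $\Gamma_B-G_L$, which proves (2).

For (3), observe that
$$I(F_0^L;A_I|B_I)=\Gamma_A-G_L+\tfrac1mI(F;A^m|B^mV)\le\Gamma_A+\tfrac1m\sum_{j\text{ odd}}H(F_j|F^{j-1}),$$
and add the symmetric bound. ∎

Call a bilinear map $\Psi:\mathbb F_2^n\times\mathbb F_2^n\to\mathbb F_2^\ell$ *nondegenerate* if every nonzero linear combination of its coordinates is a bilinear form of rank $n$. An example is given by the first $\ell$ bits of the product in $\mathrm{GF}(2^n)$.

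**Lemma 2.** Let $u,v$ be independent random variables, and let $\mathcal G,\mathcal H$ be sets of their values. For $k=0,\dots,K$, let $\alpha_k(u),\beta_k(v)\in\mathbb F_2^{n_k}$ satisfy, for every $a$,
$$\Pr[u\in\mathcal G,\ \alpha_k(u)=a]\le2^{-3n_k/4},\qquad \Pr[v\in\mathcal H,\ \beta_k(v)=a]\le2^{-3n_k/4}.$$
Let $\Lambda_k:=2^{\ell_k}\mathbb 1\{\Psi_k(\alpha_k(u),\beta_k(v))=z_k\}$, where $\Psi_k$ is nondegenerate and $z_k\in\mathbb F_2^{\ell_k}$ is fixed. Then
$$\Big|\mathbb E\Big[\mathbb 1_{\mathcal G}(u)\mathbb 1_{\mathcal H}(v)\Big(\prod_k\Lambda_k-1\Big)\Big]\Big|\le\sum_{k=0}^K2^{\sum_{i<k}n_i+\sum_{i\le k}\ell_i-n_k/4}. \tag{4}$$

*Proof.* Let $f,g\ge0$ be functions on $\mathbb F_2^n$, each with sum at most $1$ and maximum at most $2^{-3n/4}$. For a bilinear form $\psi$ of rank $n$, the matrix $(-1)^{\psi(a,b)}$ has orthogonal rows. Hence
$$\Big|\sum_{a,b}f(a)g(b)(-1)^{\psi(a,b)}\Big|\le2^{n/2}\|f\|_2\|g\|_2\le2^{-n/4}. \tag{5}$$

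Write $\prod_k\Lambda_k-1=\sum_k(\Lambda_k-1)\prod_{i<k}\Lambda_i$, and split the $k$th term according to the values of $\alpha_0(u),\dots,\alpha_{k-1}(u)$. There are at most $2^{\sum_{i<k}n_i}$ parts. On each part, $\prod_{i<k}\Lambda_i$ is a function of $v$ alone, with values in $[0,2^{\sum_{i<k}\ell_i}]$. By Fourier expansion, $\Lambda_k-1$ is a sum of $2^{\ell_k}-1$ terms $\pm(-1)^{\psi(\alpha_k,\beta_k)}$ with $\psi$ of rank $n_k$. Applying (5) to each part and each term gives (4). ∎

## III. Interactive Compression of Sources with Little Memory

### A. Setup and Result

Let $S_t=(X_t,Y_t)$, $t\in\mathbb Z$, be stationary and ergodic, with law $P$ and alphabet $\mathcal S=\mathcal X\times\mathcal Y$. Terminal 1 observes $X^n$ and Terminal 2 observes $Y^n$.

A code consists of any finite number of messages $F_1,F_2,\dots$. Message $F_j$ is a function of $(X^n,F^{j-1})$ for odd $j$ and of $(Y^n,F^{j-1})$ for even $j$. The code has rate at most $R$ if its transcript $F$ takes at most $2^{nR}$ values. Terminal 1 outputs $W^n$ as a function of $(X^n,F)$, and Terminal 2 outputs $Z^n$ as a function of $(Y^n,F)$.

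There are finitely many distortion functions $d_i$ with values in $[0,1]$. Each depends on $(x,y)$ and on one of the two outputs. The code *succeeds* at level $\mathbf D=(D_i)$ if, for every $i$, the average of $d_i$ over the $n$ letters is at most $D_i$.

**Definition 1.** Let $p_n(R,\mathbf D)$ be the supremum of the success probability over codes of blocklength $n$ and rate at most $R$. The optimal rate is
$$R(\mathbf D):=\inf\{R:\ p_n(R,\mathbf D+\gamma)\to1\text{ for every }\gamma>0\}.$$
The *strong converse holds* at $\mathbf D$ if $p_n(R,\mathbf D)\to0$ for every $R<R(\mathbf D)$.

Shared or private randomness does not increase $p_n$, since it can be fixed to its best value.

Let $\mathcal T_n(b,\eta)$ be the set of sequences $s^n$ such that $P(s^n)\le2^{-n(h-\eta)}$ and the empirical law of the $n-b+1$ windows of length $b$ is within distance $\eta$ of $P_{S^b}$. For fixed $b$ and $\eta>0$, its probability tends to one by the ergodic and Shannon–McMillan theorems.

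**Theorem 1.** Suppose that $\liminf_nE(n)/\log n=0$. For every $\mathbf D$ and every $R<R(\mathbf D)$, there are $b,\eta,c>0$ such that, for all large $n$,
$$p_n(R,\mathbf D)\le\Pr[S^n\notin\mathcal T_n(b,\eta)]+2^{-cn}. \tag{6}$$
In particular, the strong converse holds.

**Remark 1.** A hidden Markov source with $N$ states has $E(n)\le\log N$, so the theorem covers all ergodic hidden Markov sources. For an irreducible Markov source, the conditions defining $\mathcal T_n$ reduce to conditions on empirical frequencies. These concentrate exponentially, and so $p_n(R,\mathbf D)$ decays exponentially.

### B. Strong Converse Proof

A *window protocol* of length $b$ is a finite sequence $U$ of random messages, each drawn from a kernel that depends only on the earlier messages and on one of $X^b,Y^b$. Its outputs $W^b$ and $Z^b$ are drawn from kernels depending on $(X^b,U)$ and $(Y^b,U)$, respectively. Its *cost* is
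$$\tfrac1b\big[I(U;X^b|Y^b)+I(U;Y^b|X^b)\big].$$

**Lemma 3.** If a window protocol has cost at most $\rho$ and expected per-letter distortions at most $\mathbf D'$, then $p_n(\rho+\gamma,\mathbf D'+\gamma)\to1$ for every $\gamma>0$.

*Proof.* We use the direct part of the memoryless coding theorem [2], [3]. Applied to independent copies of $S^b$, it gives an integer $N$ and a code for $N$ independent windows whose per-letter rate is at most $\rho+\gamma/2$ and whose expected distortions are at most $\mathbf D'+\gamma/2$. Randomized outputs are covered, because their randomness can be sent as a message at zero cost.

Cut $[n]$ into $b$ stretches of nearly equal length. Tile the $j$th stretch by disjoint windows that start at positions congruent to $j$ modulo $b$. All but $O(b^2)$ letters are covered. By the ergodic theorem for the $b$-fold shift, the empirical law of the windows in stretch $j$ converges in probability to a random limit $\pi_j$. The shift permutes these limits cyclically. Their average is therefore shift-invariant, and so equals $P_{S^b}$.

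Group all windows at random into $N$-tuples, and apply the code to each tuple. The joint law of any two tuples converges to that of $2N$ independent windows. By Chebyshev's inequality, the distortions are at most $\mathbf D'+\gamma$ with probability tending to one. Fix the best grouping. ∎

*Choice of scales.* Since $R<R(\mathbf D)$, there is $\gamma>0$ for which $p_n(R+2\gamma,\mathbf D+2\gamma)$ does not tend to one. By Lemma 3, no window protocol has cost at most $R+\gamma$ and distortions at most $\mathbf D+\gamma$. We construct one if (6) fails at a large $n$.

Choose $0<\delta\le1/12$ with $\sqrt\delta\,(5+18\log|\mathcal S|)\le\gamma$, and let $a:=\lceil1/\delta\rceil$. There is an $\ell\ge1$ such that
$$E(a\ell)-E(\ell)\le\delta. \tag{7}$$
Otherwise $E(a^j)\ge j\delta$ for all $j$, which by monotonicity of $E$ contradicts the hypothesis.

Set $b:=a\ell$ and $T:=b-\ell$. On the support of $P_{S^b}$, let $g(s^b):=-\log P(s_{\ell+1}^b|s^\ell)$. By (7),
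$$\mathbb E[g(S^b)]=H(S^b)-H(S^\ell)\le Th+\delta. \tag{8}$$
Choose $\eta>0$ with $2\eta(1+\max g)\le\delta$ and $\eta T\le\delta$, and set $c:=\delta/(2T)$.

*Change of measure.* Suppose that (6) fails. Then, for some code of rate at most $R$, the event that it succeeds and $S^n\in\mathcal T_n(b,\eta)$ has probability $\Delta\ge2^{-cn}$. Let $\tilde P$ be $P$ conditioned on this event.

Let $m:=\lfloor(n-\ell)/T\rfloor-1$. For large $n$ we have $mT\le n\le2mT$, and therefore $\log(1/\Delta)\le\delta m$.

Adjoin an independent offset $\tau$, uniform on $[T]$. For $i\in[m]$, window $i$ consists of the $b$ letters starting at $\tau+(i-1)T$. Its first and last $\ell$ letters are its *margins*, so that consecutive windows overlap in one margin. Define:

- $A_i$: the $X$-letters of window $i$ and the $Y$-letters of its margins;
- $B_i$: the $Y$-letters of window $i$ and the $X$-letters of its margins;
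- $V$: the offset $\tau$ and the fewer than $2T$ letters outside all windows.

Let $\mu$ be the law of $(A_i,B_i)$ when the window has law $P_{S^b}$. With $I$ uniform on $[m]$, the start of window $I$ is uniform on $[mT]$. Typicality thus gives, for large $n$,
$$\|\tilde P_{A_IB_I}-\mu\|\le2\eta. \tag{9}$$

Next define a reference law $Q$. The offset is uniform, the letters outside the windows are independent and uniform, and the first margin has law $P_{S^\ell}$. Each window continues its left margin according to $P_{S_{\ell+1}^b|S^\ell}$. By (8), (9), and the definition of $\mathcal T_n$,
$$D(\tilde P\|Q)\le\log\frac1\Delta-n(h-\eta)+m(Th+2\delta)+O(1)\le6\delta m \tag{10}$$
for large $n$.

Under $Q$, the interiors of the windows are independent given all margins. More precisely, $Q(a^m|b^m,v)=\prod_i\mu(a_i|b_i)$, and likewise with $A$ and $B$ exchanged. Since entropy is at most cross-entropy, the quantities of Lemma 1, computed under $\tilde P$, satisfy
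$$\Gamma_A\le\tilde{\mathbb E}[-\log\mu(A_I|B_I)]-\tfrac1mH(A^m|B^mV)\le\tfrac1mD(\tilde P\|Q)\le6\delta,$$
and similarly $\Gamma_B\le6\delta$.

*The window protocol.* On a window with law $P_{S^b}$, the terminals first exchange their margins. They then hold $(A,B)\sim\mu$. Terminal 1 draws and sends $F_0$ according to $\tilde P_{F_0|A_I}$. The terminals continue with the kernels $\tilde P_{F_j|A_IF_0^{j-1}}$ for odd $j$ and $\tilde P_{F_j|B_IF_0^{j-1}}$ for even $j$. Kernels are defined arbitrarily on conditions of probability zero.

If these kernels were run on the input law $\tilde P_{A_IB_I}$, the divergence of $\tilde P_{A_IB_IF_0^L}$ from the resulting law would equal the left side of (2). By Pinsker's inequality and (9), the law of our protocol is therefore within distance
$$\sqrt{6\delta}+\delta\le4\sqrt\delta \tag{11}$$
of $\tilde P_{A_IB_IF_0^L}$.

To define the output of Terminal 1, apply the same argument with $W^n$ appended as a last message of that terminal. The earlier kernels do not change. Terminal 1 draws this last message privately and outputs its part on window $I$, whose location is contained in $F_0$. Treat $Z^n$ separately in the same way. Then (11) also holds jointly with either output.

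Under $\tilde P$, the expected per-letter distortions on window $I$ are at most $\frac n{mT}\mathbf D$. For large $n$, those of the window protocol are thus at most $\mathbf D+5\sqrt\delta\le\mathbf D+\gamma$.

The right side of (3) is at most $nR/m+12\delta\le bR+1$ for large $n$. Apply (1) and (11) to the four conditional entropies on its left side, and add $2\ell\log|\mathcal S|$ for the margins. Since $1/b\le\ell/b\le\delta$, the cost is at most
$$R+\frac5b+\Big(16\sqrt\delta+\frac{2\ell}b\Big)\log|\mathcal S|\le R+\gamma.$$
This contradiction proves Theorem 1. ∎

## IV. An Ergodic Source without a Strong Converse

Each block in a hierarchy of blocks will carry a hidden key. Terminals that know a block's key can decrypt the keys of its sub-blocks with very little communication. Without the key, testing a given fraction of the candidates costs a proportional rate, at every level.

### A. Setup and Result

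Fix $r:=64$ and a power of two $s\ge1024$. For $k\ge0$, set
$$N_k:=s\,2^{\lceil2\log(k+1)\rceil},\qquad c_k:=\log N_k+5,\qquad m_k:=Mr^{k-1}/N_k,$$
where $M$ is a large power of two. Set $\ell_0:=c_0$, and $\ell_k:=r\log N_{k-1}+c_k$ for $k\ge1$. Then
$$\sum_k\frac1{N_k}\le\frac2s,\qquad m_k\ge16m_{k-1}. \tag{12}$$
The numbers $\ell_k=O(\log(k+2))$ do not depend on $M$. For all large $M$, the $m_k$ are therefore integers that satisfy
$$\sum_{i\le k}\ell_i\le\frac{m_k}{20}\quad\text{for all }k,\qquad \varepsilon:=\sum_k2^{-m_k/8}\le\frac1{48}. \tag{13}$$

*Blocks.* Let $\omega$ be a uniformly distributed $r$-adic integer. The blocks of level $k$ are the intervals of $r^k$ consecutive integers that start at a position $t\equiv\omega\pmod{r^k}$. A block of level $k\ge1$ has $r$ children of level $k-1$. The blocks of level $0$ are the single positions. Let $\mathrm{val}(t)$ be the largest level of a block that starts at $t$; it is finite almost surely. For a block $B$ of level $k$, we also write $N_B,m_B$ for $N_k,m_k$.

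*Data and hashes.* Let $u_t,v_t\in\{0,1\}^M$ be independent and uniform. A block $B$ of level $k$ contains $Mr^k$ bits of $u$. Split them into $r$ equal consecutive parts, and call the second part the *region* of $B$. For $k\ge1$, the region consists of the bits of the second child.

Split the region into $N_k$ consecutive *segments* of $m_k$ bits, read as elements of $\mathrm{GF}(2^{m_k})$. Multiply this vector by a fixed $N_k\times N_k$ Cauchy matrix to obtain the *hashes* $\phi_{B,j}(u)$, $j\in[N_k]$. Such a matrix exists because $2^{m_k}\ge2N_k$, and all its square submatrices are invertible. Define $\phi_{B,j}(v)$ in the same way, and let
$$\Psi_{B,j}:=\text{the first $\ell_k$ bits of }\phi_{B,j}(u)\,\phi_{B,j}(v).$$

*Keys and ciphertexts.* Each block has an independent key $J_B$, uniform on $[N_B]$, which neither terminal observes. Its ciphertext is
$$V_B:=(J_{B_1},\dots,J_{B_r},0^{c_k})\oplus\Psi_{B,J_B}, \tag{14}$$
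where $B_1,\dots,B_r$ are its children. At level $0$ the list of children is empty.

A candidate $j\in[N_B]$ *passes* at $B$ if the last $c_k$ bits of $V_B\oplus\Psi_{B,j}$ are zero. The key always passes. The strings $\Psi_{B,j}$, $j\in[N_B]$, are independent, and a product of independent uniform field elements is uniform unless its first factor is zero. Each other candidate therefore passes with probability at most $2^{-c_k}+2^{-m_k}\le1/(16N_k)$. Hence
$$\Pr[\text{some }j\ne J_B\text{ passes at }B\mid J_B]\le1/16. \tag{15}$$

*Source letters.* For $k\ge1$, a block of level $k$ has $(r-1)r^{\lceil k/2\rceil-1}$ positions with $\mathrm{val}(t)=\lfloor k/2\rfloor$. Distribute the bits of its ciphertext over these positions as evenly as possible, in a fixed order. Each position receives a bounded number of bits, from at most two levels.

Let $C_t$ consist of these bits, the level-$0$ ciphertext $V_t$, and the parity of $\mathrm{val}(t)$. The source is
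$$X_t:=(u_t,C_t),\qquad Y_t:=(v_t,C_t),$$
and its alphabet is finite.

*Distortion.* Terminal 2 outputs $Z_t\in[N_0]$. The distortion is $0$ if $Z_t$ passes at position $t$, and $1$ otherwise. This is a function of $(X_t,Y_t,Z_t)$.

**Theorem 2.** For every power of two $s\ge1024$ and every sufficiently large power of two $M$:

(a) the source is stationary and ergodic, with $E(n)=O(\log n\log\log n)$;

(b) $p_n(3M/s,0)\ge(2s)^{-64s}$ for all large $n$;

(c) $R(1/10)\ge M/5000$.

Thus, for $s>15000$, the strong converse fails at every $D\in[0,1/10]$. The ratio between the rates in (c) and (b) is at least $s/15000$.

**Remark 2.** Let $f(X_t,Y_t)$ be the smallest candidate that passes at $t$, and consider computing $f$ with Hamming distortion $1/10$. Part (c) applies, since this task is harder. On its success event, the code in (b) outputs $f$ wherever the passing candidate is unique. By (15) and the law of large numbers, the other positions have limiting frequency at most $1/16$. The strong converse therefore fails for function computation as well.

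### B. Proof of Theorem 2(a)

The construction commutes with the shift, so the source is stationary.

Call a window *$i$-regular* if it contains no position with $\mathrm{val}(t)\ge i$. Such a window lies in one block of level $2i$. Its letters are determined by its location in that block and by the block's data and keys. Among windows of length $n$, the fraction that is not $i$-regular is at most $nr^{-i}$.

Given $\omega$, the data and keys of different blocks of level $2i$ are i.i.d. For any function of a finite window, the contribution of the $i$-regular windows to its time average thus converges almost surely to a constant that does not depend on $\omega$. Letting $i\to\infty$ proves ergodicity.

To bound the memory, choose $i$ with $r^{i-1}<2n\le r^i$, and let $\Phi:=\omega\bmod r^{2i}$. At most one position $t\in[2n]$ has $\mathrm{val}(t)\ge i$. Let $\Theta$ consist of $C_t$ at this position, together with the ciphertexts of all blocks of level below $2i$ that meet $[2n]$ but lie in neither of its halves. There are at most three such blocks per level, so $H(\Theta|\Phi)=O(i\log i)$.

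Given $\Phi$, each half of $S^{2n}$ is a function of $\Theta$ and of the data and keys contained in that half. These two collections of data and keys are independent. Adjoining $\Theta$ to both raises their mutual information by at most $2H(\Theta|\Phi)$. Consequently,
$$2E(n)-E(2n)=I(S^n;S_{n+1}^{2n})\le H(\Phi)+2H(\Theta|\Phi)=O(\log n\log\log n).$$
Since $E(n)=o(n)$, telescoping gives
$$E(n)=\sum_{j\ge0}2^{-j-1}\big[2E(2^jn)-E(2^{j+1}n)\big]=O(\log n\log\log n).\qquad∎$$

### C. Proof of Theorem 2(b)

Choose $k$ with $sr^k\le n<sr^{k+1}$.

Both terminals can locate all blocks of level at most $k$ from $C^n$. Indeed, suppose that the starts of the blocks of level $j<k$ are known. Those whose stored parity differs from that of $j$ start blocks of level $j+1$. At least one such position occurs in $[n]$, because one of any two consecutive starts of level $j+1$ has $\mathrm{val}(t)=j+1$.

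The interval $[n]$ contains at most $sr$ complete blocks of level $k$, and fewer than $2r^k\le2n/s$ other positions. The code has three parts.

1. At each of the other positions, Terminal 1 sends $u_t$ and Terminal 2 outputs a passing candidate. This takes at most $2Mn/s$ bits.
2. In each complete block of level $k$, the terminals exchange their hashes for the first $N_k/s$ candidates. They adopt the first passing candidate as the key, or candidate $1$ if none passes. This takes at most $2Mn/(rs)$ bits.
3. They descend through the tree. At each block they exchange the hashes selected by its adopted key and use (14) to decrypt the children's keys. Terminal 2 outputs the keys of level $0$. By (12), this takes at most $\sum_j2m_jn/r^j\le4Mn/(rs)$ bits.

The total is below $2.1Mn/s$. The message lengths depend only on $\omega\bmod r^k$, which has at most $n$ values. The rate is therefore at most $3M/s$ for large $n$.

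By (15), the second part finds the key of a given block with probability at least $1/(2s)$. Given $\omega$, these events are independent across blocks. If they all occur, every decrypted key is correct and the distortion is zero. ∎

### D. Proof of Theorem 2(c)

If $R>R(1/10)$, some code of rate at most $R$, of some blocklength $n$, has expected per-letter distortion at most $1/9$.

*Reduction to one block.* Take a block of level $K=2i$, of length $L=r^K$. Tile it by windows of length $n$, starting from an offset in $\{0,\dots,n-1\}$, and run the code on the $i$-regular windows. At most $2n+nLr^{-i}$ positions are left out. The stationary law of a window is the uniform mixture over its location in the block. Hence, for large $i$ and the best offset, the expected per-letter distortion is at most $1/8$.

Append the outputs $Z^L$ to the transcript $F$. We now have a deterministic protocol with inputs $(u,V)$ and $(v,V)$, where $u,v\in\{0,1\}^{ML}$ and $V$ lists all ciphertexts within the block. It is defined for every value of $V$, including values inconsistent with $(u,v)$. It satisfies $H(F)\le L(R+\log N_0)$ and, by (15),
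$$\frac1L\sum_t\Pr[Z_t=J_t]\ge\frac78-\frac1{16}=\frac{13}{16}. \tag{16}$$

*Exposed candidates.* For fixed values of $V$ and $F$, the pairs $(u,v)$ that produce this transcript form a rectangle $\mathcal A\times\mathcal B$. Given an assignment $J=(J_B)$ of all keys, define the *cell* of $u$ as
$$\{u'\in\mathcal A:\ \phi_{B,J_B}(u')=\phi_{B,J_B}(u)\text{ for all }B\}.$$
Call $(B,j)$ *exposed at Terminal 1, relative to $J$*, if more than a fraction $2^{-3m_B/4}$ of the members $u'$ of this cell satisfy $\phi_{B,j}(u')=\phi_{B,j}(u)$. The pair $(B,J_B)$ is always exposed.

Let $q_B$ be the number of exposed candidates at $B$, relative to the true keys, and let
$$\lambda_t:=\sum_{B\ni t}\frac{q_B}{N_B}.$$
Define cells, exposure, and $\bar\lambda_t$ for Terminal 2 in the same way. Finally, let
$$\kappa:=\log N_0+\sum_{k\ge0}r^{-k}(\ell_k+\log N_k+N_k),$$
which is finite and depends only on $s$.

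The next lemma shows that exposure must be paid for, jointly over all levels.

**Lemma 4.** The following bound holds for $\lambda_t$, and likewise for $\bar\lambda_t$:
$$\frac1L\sum_t\mathbb E[\min\{1,\lambda_t\}]\le\frac{8r(R+\kappa)}M+\frac{16}s.$$

*Proof.* Let $\mathcal I_B$ be the set of bit positions in the first $q_B$ segments of the region of $B$. Going down the tree, *keep* a block if its region is disjoint from $\mathcal I_B$ for every kept strict ancestor $B$. Otherwise *drop* it. The sets $\mathcal I_B$ of kept blocks are pairwise disjoint. Let
$$\sigma:=\sum_{B\text{ kept}}|\mathcal I_B|=\sum_{B\text{ kept}}q_Bm_B.$$

We first show that
$$M\sum_t\min\{1,\lambda_t\}\le2r\sigma. \tag{17}$$
Suppose that $B'$ is dropped because of a kept ancestor $B$. Then $B'$ lies in the region of $B$. Measure bit positions from the start of that region, and let $B'$ occupy $[x,x+y)$. The region of $B'$ starts at $x+y/r$ and meets $\mathcal I_B$, so $x+y/r<|\mathcal I_B|$. It follows that $x+y<r|\mathcal I_B|$. The dropped blocks thus cover at most $r\sigma$ bits, and their positions contribute at most $r\sigma$ to (17).

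At all other positions, only kept blocks contribute to $\lambda_t$. A kept block has $rN_Bm_B$ bits, so it contributes at most $rq_Bm_B$. This proves (17).

Now let $\Xi$ consist of $V$, $F$, the keys $J$, all selected hashes $\phi_{B,J_B}(u)$, and the set of exposed candidates at every block. By (12),
$$H(\Xi)\le L\Big(R+\kappa+\frac{2M}{rs}\Big). \tag{18}$$
The variable $\Xi$ determines the cell of $u$ and the kept blocks. For every exposed pair $(B,j)$, it also determines a list of at most $2^{3m_B/4}$ possible values of $\phi_{B,j}(u)$.

To count the $u$ consistent with $\Xi$, choose the $ML-\sigma$ bits outside the kept sets $\mathcal I_B$. Then choose the values of all exposed hashes of kept blocks, in at most $2^{3\sigma/4}$ ways.

These choices determine $u$. To see this, process the kept blocks in increasing order of level. The region of $B$ avoids the sets $\mathcal I$ of its kept ancestors, and those of its kept descendants have already been filled in. Only the $q_B$ segments of $\mathcal I_B$ remain unknown. The $q_B$ exposed hashes determine them, because every square submatrix of a Cauchy matrix is invertible.

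Hence $H(u|\Xi)\le ML-\mathbb E[\sigma]/4$. Since $H(u)=ML$, we obtain $\mathbb E[\sigma]\le4H(\Xi)$. Combining this with (17) and (18) proves the lemma. ∎

The last lemma shows that a key of level $0$ cannot be found reliably without exposure. Its proof runs the protocol on ciphertexts for which two different chains of keys are both valid.

**Lemma 5.** For every position $t$,
$$\Pr[Z_t=J_t]\le\frac12+\frac{3\varepsilon}2+\mathbb E[\min\{1,\lambda_t\}]+\mathbb E[\min\{1,\bar\lambda_t\}].$$

*Proof.* Call the $K+1$ blocks containing $t$ the *path*. Fix two key assignments $J,J'$ that agree off the path and differ at every block on it. Off the path, they give the same ciphertexts.

Define a law $\nu$ of $(u,v,V)$ as follows. The data are uniform, the ciphertexts off the path are given by (14), and those on the path are uniform and independent of everything else. For the path block $B$ of level $k$, let
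$$\Lambda_k:=2^{\ell_k}\,\mathbb 1\{V_B\text{ satisfies (14) with the keys }J\}.$$
Let $\Lambda:=\prod_k\Lambda_k$, and define $\Lambda'$ in the same way from $J'$. Then $P_J:=\Lambda\nu$ and $P_{J'}:=\Lambda'\nu$ are the true laws of $(u,v,V)$ given the respective keys.

Let $\mathcal E$ be the event that no pair $(B,J'_B)$ on the path is exposed at either terminal, relative to $J$. Define $\mathcal E'$ with $J$ and $J'$ exchanged.

Under $\nu$, condition on $V$, on $F$, and on all hashes of $u$ and $v$ selected by $J$. This fixes $\Lambda$ and $Z_t$. The ciphertexts off the path are functions of the selected hashes, so they impose no further condition. Thus $u$ and $v$ are independent and uniform on their cells.

The event $\mathcal E$ is a product set within these cells. On either of its factors, each value of a path hash selected by $J'$ has probability at most $2^{-3m_B/4}$. Lemma 2 therefore applies to $\Lambda'$, with $n_k=m_k$. By (12) and (13), the $k$th exponent in (4) is at most
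$$m_k\Big(\frac1{15}+\frac1{20}-\frac14\Big)\le-\frac{m_k}8,$$
so the error is at most $\varepsilon$. Multiply by $\Lambda\mathbb 1\{Z_t=J_t\}$ and average, using $\mathbb E_\nu[\Lambda]=1$. This gives
$$P_J(\mathcal E,\ Z_t=J_t)\le\mathbb E_\nu\big[\Lambda\Lambda'\,\mathbb 1\{Z_t=J_t\}\big]+\varepsilon. \tag{19}$$
The same inequality holds with $J',\mathcal E'$ in place of $J,\mathcal E$.

Next, averaging over the ciphertexts on the path gives
$$\mathbb E_\nu[\Lambda\Lambda']=\mathbb E\prod_{k=0}^K2^{\ell_k}\,\mathbb 1\{\Psi_{B,J_B}\oplus\Psi_{B,J'_B}=z_k\}.$$
Here $B$ is the path block of level $k$, the strings $z_k$ depend only on $(J,J')$, and $u,v$ are uniform. Since $J_B\ne J'_B$, the pair $(\phi_{B,J_B}(u),\phi_{B,J'_B}(u))$ is uniform on $2m_k$ bits, and so is the corresponding pair for $v$. The map $\Psi_{B,J_B}\oplus\Psi_{B,J'_B}$ is bilinear and nondegenerate in these pairs. Lemma 2, with $n_k=2m_k$ and no restriction on $u,v$, gives
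$$\mathbb E_\nu[\Lambda\Lambda']\le1+\varepsilon. \tag{20}$$

The output $Z_t$ cannot equal both $J_t$ and $J'_t$. By (19), its counterpart, and (20),
$$P_J(Z_t=J_t)+P_{J'}(Z_t=J'_t)\le1+3\varepsilon+P_J(\mathcal E^c)+P_{J'}(\mathcal E'^c). \tag{21}$$

Finally, draw $J$ uniformly. At each path block, draw $J'_B$ uniformly from the other candidates. The pair $(J,J')$ is exchangeable. Given $J$ and the data generated under $P_J$, the pair $(B,J'_B)$ is exposed at Terminal 1 with probability
$$\frac{q_B-1}{N_B-1}\le\frac{q_B}{N_B}.$$
By the union bound, the average of $P_J(\mathcal E^c)$ is at most $\mathbb E[\min\{1,\lambda_t\}]+\mathbb E[\min\{1,\bar\lambda_t\}]$. Averaging (21) and dividing by two proves the lemma. ∎

Combining (16) with Lemmas 4 and 5, and using $\varepsilon\le1/48$, $s\ge1024$, and $r=64$, we obtain
$$\frac{13}{16}\le\frac12+\frac1{32}+\frac1{32}+\frac{1024(R+\kappa)}M.$$
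Hence $R\ge M/4096-\kappa$, which is at least $M/5000$ for large $M$. This completes the proof of Theorem 2. ∎

## V. Conclusions and Outlook

Ergodicity suffices for a strong converse in classical source coding, but not in interactive compression. Excess entropy $o(\log n)$ always suffices, whereas excess entropy $O(\log n\log\log n)$ does not. In particular, the change-of-measure method extends from memoryless sources to all ergodic hidden Markov sources, but no method can extend the result to all ergodic sources.

The factor $\log\log n$ between the two theorems is not closed here. In the construction it arises because the total decryption cost, proportional to $\sum_k1/N_k$, must be finite. This forces keys of order $\log k$ bits at most levels $k$. We expect $\log n\log\log n$ to be the true threshold, but have no proof.

Several other questions remain. Theorem 1 concerns the sum rate, and it does not cover distortion functions that involve both outputs at once. The code in Theorem 2(b) uses $O(\log n)$ rounds, and the source is ergodic but not mixing; we do not know whether either feature is necessary. Finally, the counterexample relies on memory, so it does not settle the strong converse for memoryless two-encoder source coding or for the two-user interference channel.
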